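\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Orbifold Zhu theory via the regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}_1}
\newcommand{\tw}{\tilde{\omega}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\newcommand{\pf}{\noindent\textbf{Proof:}\quad}

\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]

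\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yamauchi's modular invariance theorem for the trace
functions of intertwining operators among twisted modules. Zhu algebras, their
bimodules and the fusion rule theorem are not used. They are replaced by one
exchange relation in the regular representation.
\end{abstract}

\section{Introduction}

Under a finiteness condition, the graded traces on the irreducible modules of a
rational vertex operator algebra (VOA) span a representation of $\SL_2(\Z)$.
This is Zhu's theorem \cite{Z}. Dong, Li and Mason \cite{DLM2} proved a version
for twisted modules, and Miyamoto \cite{M} proved one for intertwining operators.
Yamauchi \cite{Y} found a common generalization of the two. We give a simpler
proof of his theorem, under the same hypotheses.

Let $g,h$ be commuting automorphisms of finite order of a VOA $V$ of central
charge $c$, and put $A=\langle g,h\rangle$. Let $(U,\phi)$ be an $A$-stable
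$V$-module and $(M,\psi)$ an $h$-stable $g$-twisted $V$-module. An intertwining
operator $I$ of type $U\times M\to M$ has the trace function
\begin{equation}\label{trace}
 S^I(u,\tau)=\tr_M\, y^{\wt u}I(u,y)\,\psi^{-1}q^{L(0)-c/24},
 \qquad q=e^{2\pi i\tau}.
\end{equation}
For $\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\
\gamma_3&\gamma_4\end{smallmatrix}\right)\in\SL_2(\Z)$ put
\begin{equation}\label{action}
 (S|\gamma)(u,\tau)=S\bigl((\gamma_3\tau+\gamma_4)^{-L[0]}u,\gamma\tau\bigr),
\end{equation}
using a holomorphic branch of $\log(\gamma_3\tau+\gamma_4)$ on the upper half
plane $\HH$. Let $\Gamma(g,h)$ consist of the $\gamma$ such that $|g|$ divides
$\gamma_2$, $|h|$ divides $\gamma_3$, and $\gamma_1\equiv\gamma_4\equiv1$ modulo
$\mathrm{lcm}(|g|,|h|)$. The result is the following
(\cite[Theorems 2 and 5.1]{Y}; see Theorem \ref{final} for a sharper form).

\begin{main}
Let $V$ be $g$-rational and let $U$ be $C^A_{[2,0]}$-cofinite. The trace functions
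of the $h$-stable $\phi(g)$-twisted intertwining operators converge to holomorphic
functions on $\HH$, and they span the space $\CC(U;\phi;(g,h))$ of 1-point
functions. Every $\gamma\in\Gamma(g,h)$ acts on this space as a linear
automorphism.
\end{main}

The proof in \cite{Y} examines a 1-point function one leading coefficient at a
time. It needs a bimodule $A_g(U)$ over the twisted Zhu algebra, a twisted form of
the fusion rule theorem of \cite{FZ,Li1}, a classification of twisted symmetric
functions on bimodules, and an induction on the leading exponent. We need none of
these.

Our starting point is the operator $P=\psi^{-1}q^{L(0)-c/24}$. If $ha=\lambda a$
and $a(m)$ is the mode of $a$ that lowers weights by $m$, then
\begin{equation}\label{P}
 a(m)P=\lambda q^mP\,a(m),\qquad q\partial_qP=(L(0)-c/24)P.
\end{equation}
The dual space $U^*$ has a subspace $\D$ on which the modes act from both sides.
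Intertwining operators are the bimodule maps $M\otimes M'\to\D$, and $S^I$ is the
image of $P$ under such a map. One computation (Proposition \ref{exchange}) shows
that a $q$-series solves the equations for 1-point functions exactly when its
coefficients lie in $\D$ and it satisfies \eqref{P}. In one direction this says
that traces are solutions. In the other, combined with complete reducibility, it
exhibits every solution as the image of $P$ under a bimodule map. This map is
unique once normalized, which takes care of the action of $A$ and gives a basis of
the space of 1-point functions.

Two of the ideas are borrowed. The space $\D$ is the regular representation of Li
\cite{Li2}, in the twisted form of Li and Sun \cite{LS}, who also observed that it
contains the coefficients of the traces of vertex operators. Section 3 reproves
the part of their theory that we use. The plan of placing all coefficients of a
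conformal block in such a bimodule, comparing the two actions, and identifying
$q\partial_q$ with $L(0)$ appears in the sewing-factorization theorem of Gui and
Zhang \cite{GZ}. That is the closest earlier argument. It treats untwisted modules
of $C_2$-cofinite VOAs in any genus, by means of sheaves of VOAs. Our contribution
is to carry out this plan in the orbifold setting, without $C_2$-cofiniteness, by
means of the elementary identity \eqref{key}. For untwisted modules there are also
the theorem of Huang \cite{H} on logarithmic intertwining operators, which uses
bimodules over generalized Zhu algebras, and the basis theorem of Gao and Liu
\cite{GL}, which uses the factorization and fusion rule theorems.

Apart from the formal calculus of VOAs, we quote only the two facts from
\cite{DLM1} and \cite{Z} stated in Section 2, and classical results on Eisenstein
series and linear differential equations.

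Section 2 fixes the notation. Section 3 constructs $\D$. Section 4 proves
convergence and the exchange relation. Section 5 completes the proof of the
theorem.

\section{Basic definitions}

Put $T=|g|$. \emph{The letter $a$ always denotes a vector of $V$ with}
\[
 ga=\mu a,\qquad ha=\lambda a,\qquad \mu=e^{2\pi is},\quad 0\le s<1 .
\]
Where a weight occurs, the vector is taken to be homogeneous and the formula is
extended linearly. On a weak $g$-twisted module we write
$Y(a,x)=\sum_{m\in s+\Z}a(m)x^{-m-\wt a}$, so that $[L(0),a(m)]=-m\,a(m)$. The
twisted Jacobi identity is
\begin{multline}\label{jacobi}
 z^{-1}\delta\Bigl(\frac{x-y}{z}\Bigr)Y(a,x)Y(b,y)
 -z^{-1}\delta\Bigl(\frac{-y+x}{z}\Bigr)Y(b,y)Y(a,x)\\
 =y^{-1}\delta\Bigl(\frac{x-z}{y}\Bigr)\Bigl(\frac{x-z}{y}\Bigr)^{-s}
 Y(Y(a,z)b,y).
\end{multline}
The module is \emph{admissible} if it has a $\frac1T\N$-grading in which $a(m)$
has degree $-m$.

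We assume that $V$ is \emph{$g$-rational}: admissible $g$-twisted modules are
completely reducible. By \cite[Theorem 8.1]{DLM1} there are then only finitely
many irreducible ones $W_1,\dots,W_d$, and $L(0)$ is diagonalizable on each of
them with finite-dimensional eigenspaces. The weights of $W_i$ lie in
$\kappa+\frac1T\N$, where $\kappa$ is its lowest weight. Below, $M$ is an ordinary
$g$-twisted module, that is, a finite direct sum of copies of the $W_i$, and $M'$
is its graded dual. We call $(M,\psi)$ \emph{$h$-stable} if $\psi$ is a linear
automorphism of $M$ with $\psi\,a(m)\psi^{-1}=(ha)(m)$. Such a $\psi$ commutes
with $L(0)$.

Fix an untwisted module $U=\bigoplus_{n\in\N}U_{\kappa_0+n}$, not necessarily
irreducible, and a representation $\phi$ of $A$ on $U$ with
$\phi(\sigma)Y(a,x)\phi(\sigma)^{-1}=Y(\sigma a,x)$ for $\sigma\in A$.

\begin{df}
An \emph{intertwining operator} of type $U\times M\to M$ is a linear map
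$u\mapsto I(u,y)\in\Hom(M,M)\{y\}$ which is lower truncated on each vector,
satisfies $I(L(-1)u,y)=\partial_yI(u,y)$, and satisfies \eqref{jacobi} with
$I(u,y)$ in place of $Y(b,y)$. It is \emph{$h$-stable} if
$\psi I(u,y)\psi^{-1}=I(\phi(h)u,y)$. It is \emph{$\phi(g)$-twisted} if, whenever
$\phi(g)u=e^{2\pi is'}u$, the component of $I(u,y)$ from an irreducible summand of
lowest weight $\kappa_1$ to one of lowest weight $\kappa_2$ has all its exponents
in $\kappa_2-\kappa_1-\kappa_0-s'+\Z$.
\end{df}

Put $W=W_1\oplus\dots\oplus W_d$. Twisting by $h$ permutes the isomorphism classes
of the $W_i$, so $(W,\psi)$ is $h$-stable for some $\psi$, which we fix. It
permutes the $W_i$, and the sums over its cycles are the fundamental $h$-stable
modules of \cite{Y}. An intertwining operator of type $U\times W\to W$ is
\emph{fundamental} if it maps each $W_i$ into $(\psi W_i)\{y\}$. It is then a
direct sum of operators on the fundamental modules.

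By \cite[Theorem 4.2.1]{Z}, the operators
\[
 Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum_{n\in\Z}a_{[n]}z^{-n-1}
\]
define a second VOA structure on $V$, with Virasoro vector
$\tw=\omega-\frac{c}{24}\mathbf 1$ and Virasoro operators $L[n]=\tw_{[n+1]}$. The
space $U$ is a module for it, with $L[0]$-weights in $\kappa_0+\N$. For a Laurent
series $f(z)$ we define an operator on $U$ by
\[
 a\{f\}=\res_zf(z)Y[a,z].
\]

\begin{df}
The module $U$ is \emph{$C^A_{[2,0]}$-cofinite} if the vectors $a_{[-2]}u$ and
$b_{[0]}u$, with $a\in V$, $b\in V^A$ and $u\in U$, span a subspace of finite
codimension.
\end{df}

\section{The regular representation}

\subsection{The bimodule $\D$}

Let $R_s=x^s\C[x^{\pm1},(x-1)^{-1}]$. Let $R_s(k)$ consist of the elements that
are $O(x^{-k})$ at $0$ and $O(x^k)$ at $\infty$. For $p=0,1,\infty$ we write
$\iota_p$ for expansion at $x=p$, taking $x^s=1$ at $x=1$. For $r\in R_s$ put
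\[
 \iota_0r=\sum_{m\in s+\Z}r^0_mx^m,\qquad
 \iota_\infty r=\sum_{m\in s+\Z}r^\infty_mx^m .
\]
Call $r$ \emph{$K$-small} if $r^0_m=0$ for $m\le K$ and $r^\infty_m=0$ for
$m\ge-K$. Taking combinations of $x^m(1-x)^{-l}$ and $x^m(1-x^{-1})^{-l}$ with $l$
large, we can prescribe these coefficients at will, provided that finitely many
are nonzero. We refer to this as \emph{interpolation}.

We also regard $r$ as a function of $z$, through $x^m=e^{mz}$. Then
\[
 a\{r\}=\res_{x=1}r(x)\,x^{\wt a-1}Y(a,x-1).
\]

\begin{df}
Let $\D$ be the space of $\beta\in U^*$ with the following property: for each $a$
there is a $k$ such that $\beta(Y(a,x-1)u)\in\iota_1R_{-s}(k)$ for all $u\in U$.
For $p=0,\infty$, let $(Y^p(a,x)\beta)(u)$ be the expansion of the same function
at $p$. Define left and right modes $a(m)\beta,\ \beta a(m)\in U^*$ by
\[
 Y^0(a,x)\beta=\sum_m\bigl(a(m)\beta\bigr)x^{-m-\wt a},\qquad
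 Y^\infty(a,x)\beta=\sum_m\bigl(\beta a(m)\bigr)x^{-m-\wt a}.
\]
\end{df}

Thus $a(m)\beta=0$ and $\beta a(-m)=0$ for large $m$. For $\beta\in\D$ and
$r\in R_s$, the residue theorem on the sphere gives
\begin{equation}\label{residue}
 \beta\circ a\{r\}=\sum_mr^\infty_m\,\beta a(m)-\sum_mr^0_m\,a(m)\beta .
\end{equation}

\begin{lem}\label{member}
Let $\beta\in U^*$. Suppose that for each $a$ there is a $K$ such that
$\beta\circ a\{r\}=0$ for all $K$-small $r\in R_s$. Then $\beta\in\D$.
\end{lem}

\pf Fix $m\in s+\Z$ with $m>K$. The function $x^m(x-1)^{-l}$ is $K$-small for all
$l>m+K$. Hence $x^{m+\wt a-1}\beta(Y(a,x-1)u)$ is a Laurent polynomial in $x-1$ of
degree less than $m+K$, whatever $u$ is. \qed

\begin{prop}\label{bimodule}
The left and right modes preserve $\D$, every left mode commutes with every right
mode, and $(\D,Y^0)$ is a weak $g$-twisted $V$-module.
\end{prop}

\pf Fix $\beta\in\D$, $a$, and $b$ with $gb=e^{2\pi is'}b$. Choose $n\ge0$ with
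$z^nY(a,z)b\in V[[z]]$. For $u\in U$, commutativity and associativity on $U$ give
\begin{align}
 G(x,y)&:=(x-y)^n\beta\bigl(Y(a,x-1)Y(b,y-1)u\bigr)\notag\\
 &\phantom{:}=(x-y)^n\beta\bigl(Y(b,y-1)Y(a,x-1)u\bigr),\label{comm}\\
 G(y+z,y)&\phantom{:}=z^n\beta\bigl(Y(Y(a,z)b,y-1)u\bigr).\label{assoc}
\end{align}
By \eqref{comm}, the powers of $x-1$ and $y-1$ in $G$ are bounded below. Also by
\eqref{comm}, there is a $k$, independent of $u$, such that the coefficient of
each power of $y-1$ lies in $R_{-s}(k)$ and that of each power of $x-1$ lies in
$R_{-s'}(k)$. The elements of $R_{-s}(k)$ with a pole of bounded order at $1$ form
a finite-dimensional space. Therefore
\[
 G\in R_{-s}(k)\otimes R_{-s'}(k).
\]
Put $F=(x-y)^{-n}G$.

Let $p,p'\in\{0,\infty\}$. Re-expand the first expression for $G$ at $x=p$, one
power of $y-1$ at a time. The result is a Laurent series at $x=p$ over the field
$\C((y-1))$, up to the factor $x^{-s}$. So we may divide by $(x-y)^n$, and obtain
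\[
 (Y^p(a,x)\beta)\bigl(Y(b,y-1)u\bigr)=\iota_{y=1}\iota_{x=p}F .
\]
The coefficient of a given power of $x$ in $\iota_{x=p}F$ lies in $R_{-s'}(k')$
for some $k'$ independent of $u$. Hence the coefficients of $Y^p(a,x)\beta$ lie in
$\D$. Re-expanding at $y=p'$, and arguing symmetrically for the other order, we
get
\begin{align*}
 \bigl(Y^{p'}(b,y)Y^p(a,x)\beta\bigr)(u)&=\iota_{y=p'}\iota_{x=p}F,\\
 \bigl(Y^p(a,x)Y^{p'}(b,y)\beta\bigr)(u)&=\iota_{x=p}\iota_{y=p'}F .
\end{align*}
If $p\ne p'$, both right sides expand $(x-y)^{-n}$ in the same way. So left and
right modes commute.

If $p=p'=0$, the right sides are $(-y+x)^{-n}G_0$ and $(x-y)^{-n}G_0$, where $G_0$
is the expansion of $G$ at $(0,0)$. Re-expanding \eqref{assoc} at $y=0$ gives
\[
 \bigl(Y^0(Y(a,z)b,y)\beta\bigr)(u)=z^{-n}G_0(y+z,y).
\]
Now multiply the identity
\[
 z^{-1}\delta\Bigl(\frac{x-y}{z}\Bigr)-z^{-1}\delta\Bigl(\frac{-y+x}{z}\Bigr)
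 =y^{-1}\delta\Bigl(\frac{x-z}{y}\Bigr)
\]
by $z^{-n}G_0(x,y)$. Since $x^sG_0$ has integral powers of $x$, the result is
\eqref{jacobi} for $Y^0$. Finally, $Y^0(\mathbf 1,x)$ is the identity. \qed

\subsection{Intertwining operators}

We view $w\otimes w'\in M\otimes M'$ as the operator
$v\mapsto\langle w',v\rangle w$ on $M$. The modes act on $M\otimes M'$ from both
sides by composition. A \emph{bimodule map} is a linear map commuting with all
left and right modes.

\begin{prop}\label{dictionary}
The formula
\begin{equation}\label{Phi}
 \langle w',I(u,y)w\rangle=\Phi(w\otimes w')(u)\;y^{\wt w'-\wt u-\wt w}
\end{equation}
gives a linear bijection $I\mapsto\Phi=\Phi_I$ from the intertwining operators of
type $U\times M\to M$ onto the bimodule maps $M\otimes M'\to\D$.
\end{prop}

\pf An intertwining operator satisfies
$[L(0),I(u,y)]=(y\partial_y+\wt u)I(u,y)$. So it has the form \eqref{Phi} for a
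unique linear map $\Phi:M\otimes M'\to U^*$. Conversely, any such $\Phi$ defines a
lower truncated series $I$ by \eqref{Phi}.

Apply $\res_x\res_zx^{n+\wt a-1}z^l$, with $n\in s+\Z$ and $l\in\Z$, to a matrix
coefficient of the Jacobi identity for this $I$. The result is homogeneous in $y$.
At $y=1$ it reads
\begin{equation}\label{map}
 \Phi(X)\circ a\{r\}=\sum_mr^\infty_m\,\Phi(Xa(m))-\sum_mr^0_m\,\Phi(a(m)X)
\end{equation}
for $X=w\otimes w'$ and $r=x^n(x-1)^l$. So the Jacobi identity is equivalent to
\eqref{map} for all $X$ and all $r\in R_s$.

If \eqref{map} holds, then $\Phi(X)\in\D$ by Lemma \ref{member}. Comparing with
\eqref{residue} and interpolating, we see that $\Phi$ is a bimodule map.
Conversely, a bimodule map satisfies \eqref{map} by \eqref{residue}. Since
$\omega\{1\}=L(-1)+L(0)$, the case $a=\omega$, $r=1$ of \eqref{map} gives the
$L(-1)$-derivative property. \qed

\section{The space of 1-point functions}

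\subsection{1-point functions on the torus}

We write $q^\nu=e^{2\pi i\nu\tau}$ and $q\partial_q=\frac1{2\pi i}\partial_\tau$.
Put
\[
 \zeta(z,\tau)=z^{-1}-\sum_{k\ge1}E_{2k}z^{2k-1},\qquad
 Q(z,\tau)=-z^{-1}+\sum_{k\ge1}Q_kz^{k-1},
\]
the second for $(\mu,\lambda)\ne(1,1)$. The coefficients are the Eisenstein series
of \cite{DLM2,Y}; with $B_k(s)$ the Bernoulli polynomials,
\begin{align*}
 E_{2k}&=-\frac{B_{2k}(0)}{(2k)!}
   +\frac2{(2k-1)!}\sum_{m\ge1}\frac{m^{2k-1}q^m}{1-q^m},\\
 Q_k&=-\frac{B_k(s)}{k!}+\frac1{(k-1)!}\biggl(\,
   \sum_{m\in s+\N}\frac{m^{k-1}\lambda q^m}{1-\lambda q^m}
   -\sum_{m\in s-1-\N}\frac{m^{k-1}\lambda^{-1}q^{-m}}{1-\lambda^{-1}q^{-m}}
   \biggr).
\end{align*}

\begin{df}
The space $\CC(g,h)=\CC(U;\phi;(g,h))$ consists of the functions $S(u,\tau)$,
linear in $u\in U$ and holomorphic in $\tau\in\HH$, such that
\begin{itemize}
\item[(S1)] $S\circ\phi(\sigma)=S$ for all $\sigma\in A$;
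\item[(S2)] $S\circ a\{f\}=0$ for all $a$, where $f\in\{1,\partial_z\zeta\}$ if
$(\mu,\lambda)=(1,1)$, and $f=Q$ otherwise;
\item[(S3)] $q\partial_qS=S\circ\tw\{\zeta\}$.
\end{itemize}
\end{df}

This is the space of \cite[Section 4.1]{Y}, written with generating functions.
Conditions (S1) and (S2) say that $S$ vanishes on the generators of $O(g,h)$.
Condition (S3) is (C4) there, because
$\tw\{\zeta\}=L[-2]-\sum_{k\ge1}E_{2k}L[2k-2]$. In \cite{Y} the function $S$ is
extended linearly over a ring of modular forms, which changes nothing.

Let $\E_\tau(\mu,\lambda)$ be the space of meromorphic functions on $\C$, with
poles only in $2\pi i(\Z+\Z\tau)$, such that
\[
 f(z+2\pi i)=\mu f(z),\qquad f(z+2\pi i\tau)=\lambda^{-1}f(z).
\]
We obtain such functions by averaging. Let $r\in R_s(0)$. Its limits $r(0)=r^0_0$
and $r(\infty)=r^\infty_0$ exist, and they are zero if $s\ne0$. Define
\[
 \hat r=r(x)+\sum_{n\ge1}\lambda^n\bigl(r(q^nx)-r(0)\bigr)
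 +\sum_{n\ge1}\lambda^{-n}\bigl(r(q^{-n}x)-r(\infty)\bigr),
\]
where $r(q^nx)$ means $r$ evaluated at $z+2\pi in\tau$. The terms decay
geometrically, and shifting $n$ gives
\[
 \lambda\hat r(z+2\pi i\tau)-\hat r(z)=\lambda r(0)-r(\infty).
\]
Call $r\in R_s(0)$ \emph{balanced} if $r(\infty)=\lambda r(0)$. In that case
$\hat r\in\E_\tau(\mu,\lambda)$. For any $r\in R_s(0)$, summing geometric series
near $z=0$ gives
\begin{equation}\label{hat}
 \hat r=r+\sum_{m>0}r^0_m\frac{\lambda q^m}{1-\lambda q^m}\,x^m
 +\sum_{m<0}r^\infty_m\frac{\lambda^{-1}q^{-m}}{1-\lambda^{-1}q^{-m}}\,x^m .
\end{equation}
The numbers $r^0_m$ and $r^\infty_m$ grow polynomially. So the Laurent
coefficients of $\hat r$ at $z=0$ lie in the ring $\OO$ of holomorphic functions
of $t=q^{1/T}$ on the disc $|t|<1$. Expanding \eqref{hat} in $z$ shows that
\begin{equation}\label{examples}
\begin{aligned}
 \zeta&=\hat r &&\text{for } r=\frac{x+1}{2(x-1)},&&(\mu,\lambda)=(1,1),\\
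 Q&=\hat r &&\text{for } r=\frac{x^s}{1-x}+\delta_{s,0}\frac{\lambda}{1-\lambda},
 &&(\mu,\lambda)\ne(1,1).
\end{aligned}
\end{equation}
The second $r$ is balanced, and so is the $z$-derivative of the first. Thus each
function in (S2) has the form $\hat r$ with $r$ balanced.

\begin{lem}\label{forms}
Condition {\rm(S2)} is equivalent to each of the following.
\begin{itemize}
\item[\rm(S2a)] $S(a\{f\}u,\tau)=0$ for all $a,u,\tau$ and all
$f\in\E_\tau(\mu,\lambda)$.
\item[\rm(S2b)] $S\circ a\{\hat r\}=0$ for all $a$ and all balanced $r\in R_s(0)$.
\end{itemize}
\end{lem}

\pf We have just seen that (S2a) implies (S2b) and that (S2b) implies (S2). Assume
(S2). Since $a\{\partial_zf\}=-(L[-1]a)\{f\}$, it holds for all derivatives of the
listed functions as well. These span $\E_\tau(\mu,\lambda)$. Indeed, they have
poles of every order at $0$, except order one when $(\mu,\lambda)=(1,1)$, which
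the residue theorem rules out. An entire element of $\E_\tau(\mu,\lambda)$ is
bounded, hence constant, and hence zero unless $(\mu,\lambda)=(1,1)$. \qed

\subsection{Convergence}

A \emph{$q$-series} with coefficients in a vector space $X$ is a formal sum
$\sum_\nu\alpha_\nu q^\nu$, where the $\alpha_\nu\in X[\tau]$ have bounded degree
and $\nu$ runs over a finite union of sets $\rho+\frac1T\N$, $\rho\in\C$. A
\emph{formal solution} is a $q$-series with coefficients in $U^*$ that satisfies
(S2b) and (S3).

\begin{prop}\label{converge}
Let $U$ be $C^A_{[2,0]}$-cofinite. Every formal solution converges on $\HH$ at
each $u\in U$. Summation is a bijection from the formal solutions onto the
holomorphic solutions of {\rm(S2)} and {\rm(S3)}.
\end{prop}

\pf Let $J\subset\OO\otimes U$ be the $\OO$-span of the vectors $a\{\hat r\}u$
with $r$ balanced. It contains $b_{[0]}u=b\{1\}u$ for $b\in V^A$. The function
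$r=x^{s+1}(x-1)^{-2}$ is balanced and $\hat r=z^{-2}+O(z^{-1})$. So, for
$L[0]$-homogeneous $a$ and $u$, the vector $a_{[-2]}u$ is congruent modulo $J$ to
an $\OO$-combination of vectors of smaller $L[0]$-weight. By cofiniteness and
induction on the weight, there are $u_1,\dots,u_e\in U$ with
\begin{equation}\label{span}
 \OO\otimes U=\OO u_1+\dots+\OO u_e+J .
\end{equation}

A solution $S$ of either kind vanishes on $J$. Apply \eqref{span} to the vectors
$\tw\{\zeta\}u_i$. Then (S3) shows that $\mathbf S=(S(u_i))_i$ satisfies
\[
 t\,\partial_t\mathbf S=\Omega(t)\mathbf S
\]
for a matrix $\Omega$ over $\OO$. This system has a singularity of the first kind
at $t=0$ and no other singularity in the disc. By the classical theory
\cite[Chapter 4]{CL}, each of its solutions on $\HH$ is a finite sum of terms
$t^\rho(\log t)^l\mathbf v(t)$ with $\mathbf v\in\OO^e$, and each formal solution
of that shape converges on $\HH$. By \eqref{span}, every $S(u)$ is an
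$\OO$-combination of the $S(u_i)$. Since expansions of this shape are unique, the
proposition follows. \qed

\subsection{The exchange relation}

\begin{prop}\label{exchange}
A $q$-series $S=\sum_\nu\alpha_\nu q^\nu$ with coefficients in $U^*$ is a formal
solution if and only if its coefficients lie in $\D$ and, for all $a$ and
$m\in s+\Z$,
\begin{align}
 a(m)S&=\lambda q^mS\,a(m),\label{ex1}\\
 q\partial_qS&=(L(0)-c/24)S.\label{ex2}
\end{align}
\end{prop}

\pf Suppose that $S$ satisfies (S2b). If $K\ge0$ and $r$ is $K$-small, then $r$ is
balanced, and by \eqref{hat} the difference $\hat r-r$ involves only powers of $q$
above $q^K$. For fixed $\nu$ and large $K$, the coefficient of $q^\nu$ in (S2b) is
therefore $\alpha_\nu\circ a\{r\}=0$. By Lemma \ref{member},
$\alpha_\nu\in\D[\tau]$. So in both directions we may assume that the coefficients
lie in $\D$.

For $m\ne0$ put
\[
 \Delta_m=\frac{\lambda q^mS\,a(m)-a(m)S}{1-\lambda q^m},
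\]
with the denominator inverted in increasing powers of $q$. A given power of $q$
occurs in only finitely many $\Delta_m$, because $a(m)\alpha_\nu=0$ and
$\alpha_\nu a(-m)=0$ for large $m$. Let $r\in R_s(0)$. Apply \eqref{residue} to
each term of \eqref{hat}, noting that $S\circ a\{x^m\}=Sa(m)-a(m)S$. For $m>0$ the
coefficient of $r^0_m$ is
\[
 -a(m)S+\frac{\lambda q^m}{1-\lambda q^m}\bigl(Sa(m)-a(m)S\bigr)=\Delta_m ,
\]
and for $m<0$ the coefficient of $r^\infty_m$ is
\[
 Sa(m)+\frac{\lambda^{-1}q^{-m}}{1-\lambda^{-1}q^{-m}}\bigl(Sa(m)-a(m)S\bigr)
 =-\Delta_m .
\]
Hence
\begin{equation}\label{key}
 S\circ a\{\hat r\}=r(\infty)\,Sa(0)-r(0)\,a(0)S
 +\sum_{m>0}r^0_m\Delta_m-\sum_{m<0}r^\infty_m\Delta_m ,
\end{equation}
where the first two terms are absent if $s\ne0$.

If \eqref{ex1} holds, the right side of \eqref{key} vanishes for balanced $r$,
which is (S2b). Conversely, assume (S2b). Fix $m\ne0$ and a power of $q$. By
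interpolation there is an $r$ with $r(0)=r(\infty)=0$ for which $\Delta_m$ is the
only term of \eqref{key} that can contribute to this power, and occurs with
coefficient $1$. So $\Delta_m=0$. If $s=0$, the balanced function
$r=(\lambda x-1)/(x-1)$ now gives \eqref{ex1} for $m=0$.

Finally, when \eqref{ex1} holds, \eqref{key} and \eqref{examples} give
\[
 S\circ\tw\{\zeta\}=\tfrac12\bigl(S\tw(0)+\tw(0)S\bigr)=(L(0)-c/24)S .
\]
So (S3) is equivalent to \eqref{ex2}. \qed

\subsection{Trace functions}

\begin{prop}\label{traces}
Let $(M,\psi)$ be $h$-stable and let $I$ be an intertwining operator of type
$U\times M\to M$. Then $S^I$ is a formal solution. If $I$ is $h$-stable and
$\phi(g)$-twisted, then $S^I$ also satisfies {\rm(S1)}.
\end{prop}

\pf The operator $P=\psi^{-1}q^{L(0)-c/24}$ is a $q$-series with coefficients in
$M\otimes M'$, and $S^I=\Phi_I(P)$ by \eqref{trace} and \eqref{Phi}. Applying the
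bimodule map $\Phi_I$ to \eqref{P} gives \eqref{ex1} and \eqref{ex2}.

If $I$ is $h$-stable, then $S^I\circ\phi(h)=S^I$ by cyclicity of the trace. Next,
$\psi$ preserves the sum of the irreducible summands with a given lowest weight.
So only components of $I$ with $\kappa_1=\kappa_2$ contribute to the trace. If $I$
is $\phi(g)$-twisted and $u$ is an eigenvector of $\phi(g)$, such a component has
no weight-preserving term unless $\phi(g)u=u$. Hence $S^I\circ\phi(g)=S^I$. \qed

\section{Modular invariance}

We first prove the converse of Proposition \ref{traces}.

\begin{prop}\label{onto}
Every formal solution $S$ equals $S^I$ for a unique fundamental intertwining
operator $I$ of type $U\times W\to W$. Moreover, $S$ satisfies {\rm(S1)} if and
only if $I$ is $h$-stable and $\phi(g)$-twisted.
\end{prop}

\pf Write $S=\sum_\nu\alpha_\nu q^\nu$. Let $N\subset\D$ be the left submodule
generated by the coefficients of the polynomials $\alpha_\nu$. By \eqref{ex2},
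\begin{equation}\label{log}
 \tfrac1{2\pi i}\,\partial_\tau\alpha_\nu=(L(0)-c/24-\nu)\alpha_\nu ,
\end{equation}
so these coefficients have generalized $L(0)$-weight $\nu+c/24$. Let $\xi$ be a
product of modes of total degree $-m$. Then $\xi\alpha_\nu$ has generalized weight
$\nu-m+c/24$. By \eqref{ex1} and the commutativity of left and right modes,
$\xi\alpha_\nu$ is a multiple of $\alpha_{\nu-m}\xi$, so it vanishes unless
$\nu-m$ is an exponent of $S$. Thus the generalized weights of $N$ lie in finitely
many sets $\rho+\frac1T\N$, and $N$ is a direct sum of admissible modules. By
$g$-rationality and Schur's lemma,
\[
 N\subset\bigoplus_iW_i\otimes H_i\subset\D,\qquad H_i=\Hom_V(W_i,\D),
\]
where $w\otimes\eta$ is identified with $\eta(w)$. In particular $L(0)$ is
diagonalizable on $N$. By \eqref{log}, $\alpha_\nu$ is then independent of $\tau$
and has weight $\nu+c/24$.

Choose a homogeneous basis $\mathcal B_i$ of $W_i$, and let $\{(\psi w)^*\}$ be
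the basis of $(\psi W_i)'$ dual to $\psi\mathcal B_i$. We have just shown that
there are unique $\eta_w\in H_i$, for $w\in\mathcal B_i$, with
\[
 S=\sum_i\sum_{w\in\mathcal B_i}\eta_w(w)\,q^{\wt w-c/24}.
\]
On the other hand, the operator $P$ for $(W,\psi)$ is
\[
 P=\sum_i\sum_{w\in\mathcal B_i}w\otimes(\psi w)^*\,q^{\wt w-c/24}.
\]
Its coefficients lie in the sub-bimodule $\F=\bigoplus_iW_i\otimes(\psi W_i)'$ of
$W\otimes W'$. A left module map $\Phi:\F\to\D$ amounts to an arbitrary choice of
the elements $\Phi(\,\cdot\otimes(\psi w)^*)\in H_i$. Comparing the two displays,
we see that a left module map $\Phi$ is determined by $\Phi(P)$, and that exactly
one of them satisfies $\Phi(P)=S$.

This $\Phi$ also commutes with the right modes. Indeed,
$\Phi'(X)=\Phi(Xa(m))-\Phi(X)a(m)$ defines another left module map $\F\to\D$, and
by \eqref{P} and \eqref{ex1}
\[
 \lambda q^m\Phi'(P)=a(m)S-\lambda q^mS\,a(m)=0 .
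\]
So $\Phi'=0$. By Proposition \ref{dictionary}, the bimodule maps $\F\to\D$,
extended by zero to the other blocks of $W\otimes W'$, are the fundamental
intertwining operators. This proves the first assertion.

For the second, put $\psi_h=\psi$ and $\psi_g=e^{-2\pi iL(0)}$. For $\sigma=g,h$,
the operator $\psi_\sigma$ commutes with $P$ and satisfies
$\psi_\sigma a(m)\psi_\sigma^{-1}=(\sigma a)(m)$. Hence
\[
 I^\sigma(u,y)=\psi_\sigma^{-1}I(\phi(\sigma)u,y)\psi_\sigma
\]
is a fundamental intertwining operator with trace function $S\circ\phi(\sigma)$.
By uniqueness, (S1) holds if and only if $I^h=I$ and $I^g=I$. The first equation
is $h$-stability. Since $W_i$ and $\psi W_i$ have the same lowest weight,
\eqref{Phi} shows that the second says that $I$ is $\phi(g)$-twisted. \qed

\medskip
Put $(g,h)\gamma=(g^{\gamma_1}h^{\gamma_3},g^{\gamma_2}h^{\gamma_4})$. This pair
also generates $A$. The next statement is the analogue of
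\cite[Theorem 5.4]{DLM2}. It needs neither rationality nor cofiniteness.

\begin{prop}\label{covariance}
For $\gamma\in\SL_2(\Z)$, the map $S\mapsto S|\gamma$ is an isomorphism from
$\CC(g,h)$ onto $\CC((g,h)\gamma)$.
\end{prop}

\pf Put $j=\gamma_3\tau+\gamma_4$. Condition (S1) is clearly preserved. If $a$ has
$L[0]$-weight $k$, then $a_{[n]}$ has degree $k-n-1$, so
\begin{equation}\label{scale}
 j^{-L[0]}\,a\{f(z)\}=j^{1-k}\,a\{f(jz)\}\,j^{-L[0]} .
\end{equation}
The eigenvalues of $(g,h)\gamma$ on $a$ are
$\mu'=\mu^{\gamma_1}\lambda^{\gamma_3}$ and
$\lambda'=\mu^{\gamma_2}\lambda^{\gamma_4}$. If $f\in\E_\tau(\mu',\lambda')$, then
$f(jz)$ has the multiplier $(\mu')^{\gamma_4}(\lambda')^{-\gamma_3}=\mu$ along
$2\pi i$ and the multiplier
$(\mu')^{\gamma_2}(\lambda')^{-\gamma_1}=\lambda^{-1}$ along $2\pi i\gamma\tau$.
Thus $f(jz)\in\E_{\gamma\tau}(\mu,\lambda)$, and \eqref{scale} gives (S2a) for
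$S|\gamma$.

The classical law
$E_{2k}(\gamma\tau)=j^{2k}E_{2k}(\tau)-\delta_{k,1}\gamma_3j/2\pi i$ says that
\[
 j\,\zeta(jz,\tau)=\zeta(z,\gamma\tau)-\frac{\gamma_3j}{2\pi i}\,z .
\]
Since $\tw\{z\}=L[0]$, formula \eqref{scale} becomes
\[
 j^{-L[0]}\,\tw\{\zeta(z,\tau)\}
 =\Bigl(j^{-2}\,\tw\{\zeta(z,\gamma\tau)\}-\frac{\gamma_3}{2\pi i\,j}L[0]\Bigr)
 j^{-L[0]} .
\]
Apply $S(\cdot,\gamma\tau)$ and use $d(\gamma\tau)/d\tau=j^{-2}$. By the chain
rule this is (S3) for $S|\gamma$.

Finally, the $L[0]$-weights of $U$ are congruent modulo $\Z$. So composing
$\gamma$ and $\gamma^{-1}$ in either order multiplies $S$ by a nonzero constant,
and the map is bijective. \qed

\begin{thm}\label{final}
Let $V$ be a $g$-rational VOA and let $(U,\phi)$ be an $A$-stable,
$C^A_{[2,0]}$-cofinite $V$-module.
\begin{itemize}
\item[\rm(i)] For every $h$-stable $g$-twisted module $M$ and every $h$-stable
$\phi(g)$-twisted intertwining operator $I$ of type $U\times M\to M$, the trace
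function $S^I$ converges on $\HH$ to an element of $\CC(U;\phi;(g,h))$.
\item[\rm(ii)] The map $I\mapsto S^I$ is an isomorphism from the space of
fundamental $h$-stable $\phi(g)$-twisted intertwining operators onto
$\CC(U;\phi;(g,h))$.
\item[\rm(iii)] Every $\gamma\in\Gamma(g,h)$ acts by \eqref{action} as a linear
automorphism of the span of these trace functions.
\end{itemize}
\end{thm}

\pf Part (i) follows from Propositions \ref{traces} and \ref{converge}. Part (ii)
follows from (i) and Propositions \ref{converge} and \ref{onto}. By (i) and (ii)
the span in (iii) is $\CC(g,h)$. Since $(g,h)\gamma=(g,h)$ for
$\gamma\in\Gamma(g,h)$, Proposition \ref{covariance} completes the proof. \qed

\end{document}
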